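\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\red}{red}

\title{Hyperelliptic Reduction of Plane Curves\\ of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

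\begin{document}
\maketitle

\begin{abstract}
A smooth plane curve of degree $d$ has gonality $d-1$, but its reduction
may be smooth without being planar. The basic example is a quartic with
hyperelliptic reduction. We show that in positive residue characteristic the
gonality of such a reduction need not grow with $d$. For every prime $p$
there are smooth plane curves of arbitrarily large degree over number fields
with good reduction $y^p-y=x^b$ at a prime above $p$. For $p=2$ this gives
good hyperelliptic reduction in all degrees $d\geq4$ of the form $q$ or
$q^m+q$, where $q$ is a power of $2$ and $m\geq 0$. For odd $p$ we obtain good
hyperelliptic reduction whenever $d^2-3d+3$ is a power of $p$. The same
results hold in equal characteristic. In particular, the theorem of DeVleming
and Stapleton that smooth limits of complex plane septics are planar fails
in characteristic $31$.
\end{abstract}

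\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A smooth projective curve of genus $g\geq 2$ over a discretely valued field
has, after a finite extension, a canonical reduction: the special fiber of
its stable model \cite{DM}. If the curve is given by an equation in the plane,
one may also reduce the equation. How much the second reduction knows about
the first depends on how far the stable reduction of a plane curve can be
from a plane curve.

For quartics the answer is governed by the hyperelliptic locus. Schwegele
\cite{Sch} proved that a smooth plane quartic has a GIT-stable plane model
exactly when its stable reduction is not hyperelliptic; see also \cite{SSW}.
Quartics whose reduction is smooth and hyperelliptic were characterized by
Lercier, Liu, Lorenzo Garc\'ia and Ritzenthaler \cite{LLLR}.

In higher degree, already the smooth reductions are of interest, and they
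have mostly been studied over $\mathbb{C}$. A construction of Mori \cite{Mori}
gives non-planar smooth limits in every composite degree. Griffin \cite{Gr}
showed that plane quintics specialize to hyperelliptic curves. DeVleming and
Stapleton \cite{DS} found non-planar limits whenever the degree is a Markov
number greater than $2$. They proved that every smooth limit of plane septics
is planar. They also conjectured that in prime degree every smooth limit is a
Cartier divisor on a log terminal degeneration of $\PP^2$, which would
restrict its gonality.

In positive residue characteristic the picture is different. Plane curves of
arbitrarily large degree can have good reduction of bounded gonality, and
even of gonality two.

\begin{theoremstar}[Main Theorem]
Let $p$ be a prime, $d\geq 4$ and $g=(d-1)(d-2)/2$. In each of the following
cases there is a smooth plane curve of degree $d$ over a number field which
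has good reduction $C$ at a prime above $p$.
\begin{enumerate}[label=(\roman*)]
\item For some power $q>1$ of $p$ we have $d=q$, or $d=q^m+q$ with $m\geq 0$,
or $d=(q+1)/2$ with $d$ even; and $C$ is the Artin--Schreier curve
\[
  y^p-y=x^{1+2g/(p-1)}.
\]
\item The number $2g+1=d^2-3d+3$ is a power of $p$; and $C$ is the
hyperelliptic curve
\[
  y^2=x^{2g+1}-x.
\]
\end{enumerate}
\end{theoremstar}

Theorem~\ref{thm:main} is a more precise version. It covers equal
characteristic as well, and it realizes a whole explicit family of curves
containing $C$. We do not prove that these are the only cases; see
Section~\ref{sec:final}.

The proof combines some known ingredients with a new step. A weighted
rescaling turns a deformation of the cusp $y^a=x^b$ into a smooth curve of
genus $(a-1)(b-1)/2$. This is standard in local stable reduction; see Hassett
\cite{Has}. Koll\'ar \cite{Ko} recently exhibited rational plane curves of
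degree $2^n$ and $2^n+2$ in characteristic $2$ whose only singularity is a
double point, using the non-standard embeddings of the affine line that go
back to Segre and Nagata \cite{Na}. Our curves in
Proposition~\ref{prop:nagata} belong to the same family of embeddings. If
$2g+1=p$ is prime, the curve $x^{d-1}y+y^{d-1}z+z^{d-1}x=0$ is a quotient of
the Fermat curve of degree $p$. In that case the single curve in (ii) can
also be obtained from the stable reduction of Fermat quotients \cite{CM}.

The new step is to repeat the rescaling. After a first rescaling the ambient
plane has degenerated, but enough of the linear system of degree $d$ curves
survives. If one exponent of the cusp is a power of $p$, the limit system has
a member with a cusp of multiplicity $p$ that carries the whole genus. A
second rescaling at this cusp produces the Artin--Schreier curve.

The paper is organized as follows. Section~\ref{sec:1} recalls a criterion
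for good reduction and states the main theorem with its consequences.
Section~\ref{sec:2} constructs the cuspidal curves that we need.
Section~\ref{sec:3} introduces limit systems and proves the main theorem.

\paragraph{Conventions}
A power of $p$ is a number $p^n$ with $n\geq 1$. If a smooth projective curve
is specified by an affine equation, we mean the smooth projective curve with
the same function field. Throughout, $d\geq 4$ and $g=(d-1)(d-2)/2$.

\section{Statement of Main Theorem}\label{sec:1}

\subsection{Good Reduction}

Since finite extensions of the base field are always allowed, we work over an
algebraic closure.

\begin{setup}\label{setup}
Let $K$ be an algebraic closure of either $\mathbb{Q}$ with its $p$-adic
valuation, or a complete discretely valued field of residue characteristic
$p>0$. Fix an extension $v$ of the valuation to $K$. Denote by $\OO$ its
valuation ring, by $\mm$ the maximal ideal, and by $k$ the residue field,
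which is algebraically closed.
\end{setup}

A smooth projective curve $X/K$ has \emph{good reduction $C$} if it has a
smooth proper model over $\OO$ with special fiber $C$. The curve and the
model are then defined over a finite extension of the original field. Good
reduction can be recognized on a single affine chart.

\begin{lemma}\label{lem:good}
Let $X/K$ be a smooth projective curve of genus $g$, birational to the affine
curve $G=0$ for some $G\in\OO[x,y]$. Assume that the reduction
$\overline{G}\in k[x,y]$ is irreducible and defines a curve of geometric genus
$g$. Then $X$ has good reduction $C\colon \overline{G}=0$.
\end{lemma}

\begin{proof}
Descend $X$ and $G$ to a finite extension of the original field. The scheme
$G=0$ is smooth over the valuation ring at the generic point of its special
fiber. The normalization of its projective closure is therefore a model of
$X$ with a reduced component birational to $C$. After a further finite
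extension this model is dominated by a semistable one
\cite[Theorem 2.3]{Liu}, which again has a component birational to $C$. Its
special fiber has arithmetic genus $g$. Hence that component is smooth, all
others are smooth and rational, and the dual graph is a tree. The stable
reduction is thus $C$.
\end{proof}

\subsection{Smooth Reductions of Plane Curves}

A smooth plane curve of degree $d$ has genus $g$ and gonality $d-1$, in every
characteristic \cite{Ha}. We are concerned with the following question.

\begin{problem}
Which curves over $k$ are good reductions of smooth plane curves of degree
$d$ over $K$? How small can their gonality be?
\end{problem}

Our candidates are indexed by pairs of integers.

\begin{definition}
A \emph{pair for $d$} is a pair $(a,b)$ of coprime integers $\geq2$ with
$(a-1)(b-1)=2g$. A \emph{curve of type $(a,b)$} is the smooth completion of a
smooth affine curve
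\begin{equation}\label{eq:type}
  y^a=x^b+\sum_{ai+bj<d(d-1)}c_{ij}x^iy^j,\qquad c_{ij}\in k .
\end{equation}
\end{definition}

We call $ai+bj$ the \emph{weight} of $x^iy^j$. The weights form the semigroup
$\langle a,b\rangle$. It omits exactly $g$ non-negative integers, all smaller
than $2g$. Distinct monomials of weight $<ab$ have distinct weights. From
$(a-1)+(b-1)\geq 2\sqrt{(d-1)(d-2)}>2d-4$ we get
\begin{equation}\label{eq:ab}
  ab=2g+a+b-1\geq d(d-1).
\end{equation}
So the graded ring of \eqref{eq:type} for the weight filtration is the domain
$k[x,y]/(y^a-x^b)$. It follows that the curve is irreducible and has one point
at infinity, with Weierstrass semigroup $\langle a,b\rangle$. A curve of type
$(a,b)$ therefore has genus $g$. The function $x$ shows that its gonality is
at most $a$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $K$ be as in Setup~\ref{setup} and let $(a,b)$ be a pair for $d$. Assume
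one of the following.
\begin{enumerate}[label=(\roman*)]
\item\label{main:i} We have $a=p$, and there is a power $q$ of $p$ such that
$d=q$, or $d=q^m+q$ with $m\geq0$, or $d=(q+1)/2$ is even.
\item\label{main:ii} We have $a=2$, and $b=d^2-3d+3$ is a power of $p$.
\end{enumerate}
Then every curve of type $(a,b)$ over $k$ is the good reduction of a smooth
plane curve of degree $d$ over $K$.
\end{theorem}

The proof also shows that a pair $(p,b)$ exists for each degree $d\geq4$ in
\ref{main:i}. The monomials $x$ and $y$ have weight at most $2g+1<d(d-1)$, and
the affine curves $y^p-y=x^b$ in case \ref{main:i} and $y^2=x^b-x$ in case
\ref{main:ii} are smooth. Taking $K=\overline{\mathbb{Q}}$ gives the theorem
of the introduction.

Let $P_d\subset M_g\otimes k$ be the locus of smooth plane curves of degree
$d$. Taking for $K$ an algebraic closure of $k\ls{t}$ gives the following.

\begin{corollary}\label{cor:moduli}
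Let $k$ be algebraically closed of characteristic $p$.
\begin{enumerate}[label=(\alph*)]
\item For infinitely many $d$, the closure of $P_d$ contains curves of
gonality at most $p$.
\item Let $p=2$ and $d=q$ or $d=q^m+q$. Then the closure of $P_d$ contains all
hyperelliptic curves with a smooth affine equation
\[
  y^2+h(x)y=x^{2g+1}+f(x),\qquad \deg h\leq d-2,\quad \deg f<d(d-1)/2 .
\]
\item Let $2g+1$ be a power of $p$. Then the closure of $P_d$ contains all
hyperelliptic curves with a smooth affine equation $y^2=x^{2g+1}+f(x)$, where
$\deg f<d(d-1)/2$.
\end{enumerate}
\end{corollary}

\begin{example}
In residue characteristic $2$ we get good hyperelliptic reduction in the
degrees
\[
  4,\ 5,\ 6,\ 8,\ 9,\ 10,\ 16,\ 17,\ 18,\ 20,\ 32,\ 33,\ 34,\ 64,\ 65,\ 66,\
  68,\ 72,\ \dots
\]
The first pairs $(d,p)$ in case \ref{main:ii} are $(4,7)$, $(5,13)$, $(7,31)$,
$(8,43)$, $(10,73)$, $(14,157)$, $(16,211)$, $(17,241)$, $(19,307)$ and
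$(20,7)$.

Over $\mathbb{C}$, the locus $P_7$ is closed in $M_{15}$
\cite[Theorem E]{DS}. In characteristic $31$ its closure meets the
hyperelliptic locus. The prime degrees $7$ and $17$ are not Markov numbers, so
the analogue of \cite[Conjecture C]{DS} fails in characteristics $31$ and $2$.
\end{example}

\section{Cuspidal Curves}\label{sec:2}

In this section $k$ is an algebraically closed field of characteristic $p$.
We look for curves with one cusp of type $(a,b)$, where $(a,b)$ is a pair for
$d$.

\subsection{Cusps of Type $(a,b)$}

Let $a,b\geq2$ be coprime. For $0\neq f\in k[x,y]$ we write $\ini_{a,b}(f)$
for the sum of the terms of $f$ of lowest weight.

\begin{definition}
A polynomial $f$ has a \emph{cusp of type $(a,b)$} if there is an
automorphism $\tau$ of $k[x,y]$ such that $\ini_{a,b}(\tau f)$ is a non-zero
scalar multiple of $y^a-x^b$.
\end{definition}

The definition is symmetric in $a$ and $b$. To verify it we use
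parametrizations. Suppose that $f$ vanishes at the origin and is irreducible
in $k\ps{x,y}$. The normalization of $k\ps{x,y}/(f)$ is a ring $k\ps{t}$, with
valuation $\ord$. The orders of the non-zero elements of $k\ps{x,y}/(f)$ form
a semigroup $\Sigma$, which omits a finite number $\delta$ of non-negative
integers. If $dx/dt\neq0$, then
\begin{equation}\label{eq:dedekind}
  2\delta=\ord(\partial f/\partial y)-\ord(dx/dt),
\end{equation}
and likewise with $x$ and $y$ exchanged. This is Dedekind's formula for the
conductor \cite[III, \S6]{Se1}, combined with the fact that the conductor of a
plane branch has order $2\delta$ \cite[IV, no.~11]{Se2}.

\begin{lemma}\label{lem:cusp}
Let $f\in k[x,y]$ vanish at the origin.
\begin{enumerate}[label=(\alph*)]
\item\label{cusp:a} If $\ini_{a,b}(f)=y^a-x^b$, then $f$ is irreducible in
$k\ps{x,y}$, with $\ord x=a$, $\ord y=b$ and $\Sigma=\langle a,b\rangle$.
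\item\label{cusp:b} Let $x(t),y(t)\in tk\ps{t}$ satisfy $f(x(t),y(t))=0$, with
$x(t)\neq0$ and $k\ls{x}(y)=k\ls{t}$. If $f(0,y)$ vanishes to order at most
$\ord x(t)$ at $y=0$, then $f$ is irreducible in $k\ps{x,y}$, and $k\ps{t}$ is
the normalization.
\item\label{cusp:c} Let $f$ be irreducible in $k\ps{x,y}$ and
$\varphi\in k\ps{x}$. If $a=\ord x$ and $b=\ord(y-\varphi(x))$ are coprime
and at least $2$, then $f$ has a cusp of type $(a,b)$.
\item\label{cusp:d} Let $f$ be irreducible in $k\ps{x,y}$ with $\delta>0$. If
$a=\ord x$ is prime, then $f$ has a cusp of type $(a,b)$, where
$(a-1)(b-1)=2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{cusp:a} Initial forms are multiplicative and $y^a-x^b$ is irreducible, so
$f$ is irreducible. The orders of $x$ and $y$ are the vanishing orders of
$f(0,y)$ and $f(x,0)$. By Weierstrass preparation, $1,y,\dots,y^{a-1}$ is a
basis of $k\ps{x,y}/(f)$ over $k\ps{x}$. The orders of these elements are
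distinct modulo $a$, whence $\Sigma=\langle a,b\rangle$.

\ref{cusp:b} The minimal polynomial of $y(t)$ over $k\ls{x}$ has degree
$\ord x(t)$. It divides the Weierstrass polynomial of $f$, whose degree is not
larger. So the two are equal.

\ref{cusp:c} Truncate $\varphi$ to a polynomial without changing $b$, and use
$y-\varphi(x)$ as the new coordinate $y$. The Newton polygon of an irreducible
series has one edge, which here joins $(0,a)$ to $(b,0)$. This edge contains
no other lattice point. Rescaling $x$ gives the required initial form.

\ref{cusp:d} As long as $a$ divides $\ord y$, we can raise this order by
subtracting a monomial in $x$ from $y$. The process stops, since
$y\in k\ps{x}$ would give $a=1$. We reach an order $b$ prime to $a$, and
$b\geq2$ because $\delta>0$. Now apply \ref{cusp:c} and \ref{cusp:a}.
\end{proof}

\subsection{Plane Curves with One Cusp}

We start with two families that exist in every characteristic. Over
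$\mathbb{C}$ they appear in the classification \cite{FLMN}.

\begin{example}\label{ex:classical}
The polynomial $y^{d-1}-x^d$ has a cusp of type $(d-1,d)$. For $d=2r$, the
polynomial $(y-x^2)^r-xy^{2r-1}$ has a cusp of type $(d/2,2d-1)$. Indeed, the
substitution $y\mapsto y+x^2$ gives the initial form $y^r-x^{4r-1}$. Both
types are pairs for $d$.
\end{example}

The next family consists of the embedded lines $t\mapsto(t^Q,t+t^d)$, seen
from their point at infinity; compare \cite[Example 1]{Ko}. We need to know
that for suitable $d$ the semigroup at this point has only two generators.

\begin{proposition}\label{prop:nagata}
Let $q$ be a power of $p$, let $m\geq1$ and $d=q^m+q$. Then
\[
  f=y^q-x^d-xy^{d-1}
\]
has a cusp of type $(q,N)$, where $N=d+(d-1)(q^m-1)/(q-1)$. This is a pair for
$d$.
\end{proposition}

\begin{proof}
Put $Q=q^m$. We have $N\equiv-1\pmod p$ and
\[
  (q-1)(N-1)=(d-1)(q-1)+(d-1)(Q-1)=2g ,
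\]
so $(q,N)$ is a pair for $d$. Consider
\[
  x=\frac{t^q}{1+t^{d-1}},\qquad y=\frac{t^d}{1+t^{d-1}}=xt^Q .
\]
Then $x^d+xy^{d-1}=t^{qd}(1+t^{(d-1)Q})/(1+t^{d-1})^d=y^q$, so $f(x,y)=0$.

We claim that for every $j\geq1$ there is $\psi_j\in k\ls{x}$ with
\[
  t^{q^j}=\psi_j\,(1+\rho_j),\qquad
  \ord\rho_j=e_j:=(d-1)\frac{q^j-1}{q-1}.
\]
For $j=1$ take $\psi_1=x$. Suppose that $\psi_j$ has been found. Raising
$x^{-1}=t^{-q}+t^{Q-1}$ to the power $q^j$ gives
\[
  t^{-q^{j+1}}=x^{-q^j}-\psi_j^{Q-1}(1+\rho_j)^{Q-1}.
\]
Let $\chi=x^{-q^j}-\psi_j^{Q-1}\in k\ls{x}$. Since $Q-1\neq0$ in $k$, the
difference $t^{-q^{j+1}}-\chi$ has order exactly $q^j(Q-1)+e_j$. Hence
$\chi t^{q^{j+1}}-1$ has order
\[
  q^{j+1}+q^j(Q-1)+e_j=q^j(d-1)+e_j=e_{j+1},
\]
and we may take $\psi_{j+1}=1/\chi$. This proves the claim.

The series $\varphi=x\psi_m$ has positive order, so it lies in $k\ps{x}$, and
$y-\varphi$ has order $d+e_m=N$. The field $k\ls{x}(y)$ contains elements of
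the coprime orders $q$ and $N$, so it equals $k\ls{t}$. As $f(0,y)=y^q$, the
result follows from Lemma~\ref{lem:cusp}\ref{cusp:b} and \ref{cusp:c}.
\end{proof}

The last family generalizes the reduction of the Klein quartic modulo $7$.

\begin{proposition}\label{prop:klein}
Assume that $q=d^2-3d+3$ is a power of $p$. Then
\[
  f=x^{d-1}y+y^{d-1}+x
\]
has a cusp of type $(2,q)$.
\end{proposition}

\begin{proof}
Put $e=d-1$, so that $q=e^2-e+1$. This number is odd, and $e(e-1)=-1$ in $k$.
Write $f=x(u+w+1)$ with $u=x^{e-1}y$ and $w=x^{-1}y^e$. The substitution
\[
  x=\frac{(-t)^e}{t-1},\qquad y=-t(t-1)^{e-1}
\]
gives $u=-t^q$ and $w=(t-1)^q$, hence $f=0$. Let $t_0=e/(e-1)$. It differs
from $0$ and $1$, so it maps to a point $(x_0,y_0)$ with $x_0y_0\neq0$. We
compute
\[
  \frac1x\frac{dx}{dt}=\frac{(e-1)(t-t_0)}{t(t-1)},\qquad
  \frac yx\frac{\partial f}{\partial y}=u+ew=(e-1)(t-t_0)^q .
\]
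At $t_0$, the function $x-x_0$ therefore has order $2$, while
$u+t_0^q=-(t-t_0)^q$ has odd order. Moreover
$\partial^2f/\partial y^2=e(e-1)y^{e-2}$ does not vanish at $(x_0,y_0)$. After
a translation, Lemma~\ref{lem:cusp}\ref{cusp:b} shows that $f$ is irreducible
in the completed local ring at this point. Formula \eqref{eq:dedekind} gives
$2\delta=q-1$, and we conclude with Lemma~\ref{lem:cusp}\ref{cusp:d}.
\end{proof}

\subsection{Lowering the Multiplicity}

If one exponent of a cusp is a power of $p$, a single term of small weight
lowers the multiplicity to $p$ without changing $\delta$.

\begin{proposition}\label{prop:lower}
Let $q>p$ be a power of $p$, and let $N>p$ be prime to $p$. Then
\[
  f=y^q-x^N-x^p
\]
has a cusp of type $(p,b)$ at the origin, where $(p-1)(b-1)=(q-1)(N-1)$. Its
normalization is given by $x=t^q$, $y=t^N+t^p$.
\end{proposition}

\begin{proof}
The given series satisfy $f=0$. Every proper subfield of $k\ls{t}$ containing
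$k\ls{t^q}$ lies in $k\ls{t^p}$, and $y$ does not. So $k\ls{x}(y)=k\ls{t}$.
Since $f(0,y)=y^q$, Lemma~\ref{lem:cusp}\ref{cusp:b} applies. We have
$\partial f/\partial x=-Nt^{q(N-1)}$ and $dy/dt=Nt^{N-1}$, so
$2\delta=(q-1)(N-1)$ by \eqref{eq:dedekind}. Finally $\ord y=p$ is prime, and
we use Lemma~\ref{lem:cusp}\ref{cusp:d} with $x$ and $y$ exchanged.
\end{proof}

\section{Proof of Main Theorem}\label{sec:3}

In general the polynomial in Proposition~\ref{prop:lower} has degree larger
than $d$, so it is not the reduction of an equation of degree $d$. It will be
such a reduction after a non-linear change of coordinates over $K$. We first
set up a language for these changes of coordinates.

\subsection{Limit Systems}

For a subspace $W\subset K[x,y]$, let $\red(W)\subset k[x,y]$ be the image of
$W\cap\OO[x,y]$. Write $K[x,y]_{\leq d}$ for the polynomials of degree at most
$d$.

\begin{definition}
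A \emph{limit system of degree $d$} is a $k$-subspace of
$\red\bigl(\theta(K[x,y]_{\leq d})\bigr)$ for some $K$-algebra automorphism
$\theta$ of $K[x,y]$.
\end{definition}

Limit systems have finite dimension. The simplest one is $k[x,y]_{\leq d}$.

\begin{proposition}\label{prop:member}
Let $V$ be a limit system of degree $d$, and let $f\in V$ be irreducible of
geometric genus $g$. Then the curve $f=0$ is the good reduction of a smooth
plane curve of degree $d$ over $K$.
\end{proposition}

\begin{proof}
Choose $F\in K[x,y]_{\leq d}$ such that $\theta(F)$ is integral with reduction
$f$. This property persists if the coefficients of $F$ are changed by elements
of large valuation. The polynomials obtained in this way are Zariski dense in
$K[x,y]_{\leq d}$. So we may assume that $F$ defines a smooth projective plane
curve $X$ of degree $d$. The affine curves $F=0$ and $\theta(F)=0$ are
isomorphic, and Lemma~\ref{lem:good} applies.
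\end{proof}

For a subspace $V\subset k[x,y]$, let $\ini_{a,b}(V)$ be the span of the
initial forms of its non-zero elements.

\begin{lemma}\label{lem:operations}
Let $V$ be a limit system of degree $d$.
\begin{enumerate}[label=(\alph*)]
\item\label{op:a} For every automorphism $\tau$ of $k[x,y]$, the space
$\tau(V)$ is a limit system of degree $d$.
\item\label{op:b} The space $\ini_{a,b}(V)$ is a limit system of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subset\red(W)$ with $W=\theta(K[x,y]_{\leq d})$.

\ref{op:a} By the theorem of Jung and van der Kulk \cite{vdK}, $\tau$ is a
composition of affine and triangular automorphisms. It therefore lifts to an
automorphism $\tilde\tau$ of $\OO[x,y]$, and
$\tau(V)\subset\red(\tilde\tau W)$.

\ref{op:b} Choose $f_1,\dots,f_r\in V$ whose initial forms span
$\ini_{a,b}(V)$, and let $\sigma_i$ be the weight of $\ini_{a,b}(f_i)$. Lift
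$f_i$ to $F_i\in W\cap\OO[x,y]$. Every coefficient $c$ of $F_i$ at a monomial
of weight $<\sigma_i$ lies in $\mm$. The value group of $K$ is divisible, so
there is $0\neq\varepsilon\in\mm$ with $\sigma_i\,v(\varepsilon)<v(c)$ for all
$i$ and all these $c$. Then
\[
  \varepsilon^{-\sigma_i}F_i(\varepsilon^ax,\varepsilon^by)
\]
is integral and reduces to $\ini_{a,b}(f_i)$. It remains to compose $\theta$
with the automorphism $(x,y)\mapsto(\varepsilon^ax,\varepsilon^by)$.
\end{proof}

\subsection{From a Cusp to Smooth Curves}

For a pair $(a,b)$ for $d$, let $U(a,b)$ be the span of the monomials of
weight $<d(d-1)$, and put
\[
  V(a,b)=k\cdot(y^a-x^b)\oplus U(a,b).
\]
By \eqref{eq:ab} these monomials have distinct weights, so
$\dim U(a,b)=d(d-1)-g$. The space $V(a,b)$ contains every equation
\eqref{eq:type}. In view of Proposition~\ref{prop:member}, our task is to show
that it is a limit system of degree $d$.

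The following criterion produces all the monomials in $U(a,b)$ by counting
orders. It is here that we need the cusp to carry the whole genus.

\begin{proposition}\label{prop:criterion}
Let $(a,b)$ be a pair for $d$. Let $V$ be a limit system of degree $d$
containing a polynomial $f$ with a cusp of type $(a,b)$. Assume that for some
$n\geq d(d-1)-1$ there is a subspace $U\subset V$ of dimension $n+1-g$ whose
non-zero elements have order at most $n$ along the cusp. Then $V(a,b)$ is a
limit system of degree $d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:operations}\ref{op:a} we may assume that
$\ini_{a,b}(f)=y^a-x^b$. By Lemma~\ref{lem:cusp}\ref{cusp:a}, the order of a
monomial is then its weight.

The space $U$ embeds into $k\ps{t}$, so its non-zero elements have exactly
$n+1-g$ different orders. These lie in $\langle a,b\rangle\cap[0,n]$. As
$n\geq2g-1$, this set has $n+1-g$ elements too. Hence each
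$\sigma\in\langle a,b\rangle$ with $\sigma<d(d-1)$ is the order of some
$u_\sigma\in U$.

The weight of $\ini_{a,b}(u_\sigma)$ is at most $\sigma$, which is less than
$ab$ by \eqref{eq:ab}. So this initial form has only one term. No other term
of $u_\sigma$ can cancel it in $k\ps{t}$, and its weight is therefore exactly
$\sigma$. Thus $\ini_{a,b}(V)$ contains all monomials of weight $<d(d-1)$, as
well as $y^a-x^b$. Now use Lemma~\ref{lem:operations}\ref{op:b}.
\end{proof}

We apply the criterion twice, first in the plane and then in a system that
comes out of the first application.

\begin{corollary}\label{cor:first}
Let $(a,b)$ be a pair for $d$. If a polynomial $f$ of degree $d$ has a cusp of
type $(a,b)$, then $V(a,b)$ is a limit system of degree $d$.
\end{corollary}

\begin{proof}
The cusp has $\delta=g$. The irreducible component containing it has
arithmetic genus at least $g$, hence degree $d$. So $f$ is irreducible. Let $U$
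be a complement of $kf$ in $V=k[x,y]_{\leq d}$. It has dimension
$d(d+3)/2=d^2+1-g$. By B\'ezout's theorem its non-zero elements have order at
most $d^2$. Apply Proposition~\ref{prop:criterion} with $n=d^2$.
\end{proof}

\begin{corollary}\label{cor:second}
Let $(q,N)$ be a pair for $d$, where $q>p$ is a power of $p$. Assume that $N>p$
and $pq<d(d-1)$. If $V(q,N)$ is a limit system of degree $d$, then there is a
pair $(p,b)$ for $d$, and $V(p,b)$ is a limit system of degree $d$.
\end{corollary}

\begin{proof}
The monomial $x^p$ has weight $pq<d(d-1)$, so $f=y^q-x^N-x^p$ lies in
$V(q,N)$. By Proposition~\ref{prop:lower} it has a cusp of type $(p,b)$ with
$(p-1)(b-1)=2g$, parametrized by $x=t^q$, $y=t^N+t^p$.

Let $n=d(d-1)-1$. The parametrization turns $x^iy^j$ into a polynomial in $t$
of degree exactly $qi+Nj$. These degrees are distinct for the monomials in
$U(q,N)$. A non-zero element of $U(q,N)$ thus becomes a non-zero polynomial of
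degree at most $n$, and its order at $t=0$ is at most $n$. Since
$\dim U(q,N)=n+1-g$, Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A curve of type $(a,b)$ has genus $g$ and an irreducible equation in $V(a,b)$.
By Proposition~\ref{prop:member} it suffices to show that $V(a,b)$ is a limit
system of degree $d$. In case \ref{main:ii} this follows from
Proposition~\ref{prop:klein} and Corollary~\ref{cor:first}.

In case \ref{main:i}, Section~\ref{sec:2} provides a polynomial of degree $d$
with a cusp of type $(q,N)$, which is a pair for $d$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$d$ & $N$ & reference\\ \hline
$q$ & $q-1$ & Example~\ref{ex:classical}\\
$q+1$ & $q+1$ & Example~\ref{ex:classical}\\
$(q+1)/2$, even & $(q+1)/4$ & Example~\ref{ex:classical}\\
$q^m+q$, $m\geq1$ & $d+(d-1)(q^m-1)/(q-1)$ & Proposition~\ref{prop:nagata}
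\end{tabular}
\end{center}
By Corollary~\ref{cor:first}, $V(q,N)$ is a limit system of degree $d$. If
$q=p$ we are done. Let $q>p$. In the third row $q\equiv3\pmod4$, so
$q\geq p^3\geq9p$. This gives $N>p$ and $pq\leq q^2/9<(q^2-1)/4=d(d-1)$. In
the other rows we have $N\geq q-1>p$ and $pq<q(q-1)\leq d(d-1)$. So
Corollary~\ref{cor:second} applies in all cases.
\end{proof}

\begin{example}
Let $p=2$ and $d=20=4^2+4$, so that $g=171$. The plane curve
$y^4=x^{20}+xy^{19}$ has a cusp of type $(4,115)$. The first rescaling gives a
limit system containing $y^4+x^{115}+x^2$, which has a cusp of type $(2,343)$.
The second gives a limit system containing $y^2+y+x^{343}$.
\end{example}

\subsection{GIT-Stable Models}

For quartics, a GIT-stable plane model rules out hyperelliptic reduction
\cite{Sch}. When one rescaling is enough, our construction keeps track of the
plane model, and it shows that this criterion fails in infinitely many
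degrees.

\begin{proposition}
Let $d\geq7$. Assume that $p=2$ and $d\in\{2^n,2^n+1,2^n+2\}$ for some $n$, or
that $d^2-3d+3$ is a power of $p$. Then there is a smooth plane curve of
degree $d$ over $K$ with good hyperelliptic reduction and with a plane model
whose special fiber is GIT-stable.
\end{proposition}

\begin{proof}
There is a polynomial $f$ of degree $d$ with a cusp of type $(2,2g+1)$. Use
Proposition~\ref{prop:lower} with $q=2^n$ and $N=q\mp1$,
Proposition~\ref{prop:nagata} with $q=2$, or Proposition~\ref{prop:klein}.
The projective curve $f=0$ is irreducible. Since $\delta=g$, this double point
is its only singularity.

Such a curve is GIT-stable. Indeed, take any coordinates $x_0,x_1,x_2$ and
weights $r_0\geq r_1\geq r_2$, not all zero, with sum zero. The multiplicity
at $(0:0:1)$ is at most $2$, so the equation has a monomial divisible by
$x_2^{d-2}$. Its weight is at most $2r_0+(d-2)r_2\leq(d-6)r_2<0$. This verifies
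the Hilbert--Mumford criterion.

Now follow the proof of Corollary~\ref{cor:first} with $(a,b)=(2,2g+1)$. Let
$F_0$ and $F_\sigma$ be lifts of $f$ and the $u_\sigma$ to
$\OO[x,y]_{\leq d}$. By the proof of Lemma~\ref{lem:operations}, a given curve
of type $(a,b)$ is obtained from
\[
  F=F_0+\sum_\sigma c_\sigma\,\varepsilon^{ab-\sigma}F_\sigma
\]
with suitable $c_\sigma\in\OO$. As $\sigma<ab$, the polynomial $F$ reduces to
$f$. This remains true after the small perturbation in the proof of
Proposition~\ref{prop:member}.
\end{proof}

\subsection{Final Remarks}\label{sec:final}

The construction is effective. The polynomials $u_\sigma$ are found by linear
algebra on a parametrization of the cusp, and $\theta$ is a short composition
of affine and triangular maps. The choice of $\varepsilon$ may require a
ramified extension of the base field, which we have not tried to minimize.

Theorem~\ref{thm:main} gives sufficient conditions only. We do not determine
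all pairs $(d,p)$ for which good hyperelliptic reduction occurs. The conditions
cannot simply be dropped: by \cite[Theorem E]{DS} and Chevalley's theorem,
septics have non-planar good reduction in only finitely many residue
characteristics. Case \ref{main:ii} is expected to occur infinitely often,
since $d^2-3d+3$ should take infinitely many prime values, but this is not
known. Case \ref{main:i} gives infinitely many degrees for every $p$
unconditionally.

Finally, let $\gamma(p)$ be the smallest gonality attained by good reductions
of plane curves in infinitely many degrees, in residue characteristic $p$. We
have proved that $\gamma(p)$ is finite, that $\gamma(p)\leq p$, and hence that
$\gamma(2)=2$. We do not know whether $\gamma(p)=p$ for odd $p$.

\end{document}
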